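\documentclass[onecolumn,final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rl}{\rho_{\rm L}}
\newcommand{\rh}{\rho_{\rm H}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Exact Thresholds for Group Testing\\ With Size-Constrained Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-adaptive group testing with $k=\Theta(n^\theta)$ defectives among $n$ items, when no test may contain more than $\rho$ items. For $\rho=\Theta((n/k)^\beta)$ with $\beta\in(0,1)$, the best known bounds, due to Tan, Tan, and Scarlett, differ in the leading constant. We show that the optimal number of tests is $(1+o(1))r^*n/\rho$, where
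\[
r^*=1+\Big\lfloor\max\Big\{a,\,b,\,\frac{a+b+1}{2}\Big\}\Big\rfloor,\qquad a=\frac1{1-\beta},\qquad b=\frac{\theta}{(1-\theta)(1-\beta)}.
\]
It is attained by a doubly-regular design with decoding time $n^{1+o(1)}$. The only exceptions occur when $a\ge3$ is an integer and $b<a-1$. There the answer depends on the implied constant in $\rho$, and we determine it exactly for $\rho\le1.8(n/k)^\beta$ and to within $1.5\%$ otherwise. We also find the exact threshold for all $\rho\ge(n/k)^{1-o(1)}$. In particular, doubly-regular designs are asymptotically optimal for unconstrained testing at every $\theta\in(0,1)$.
\end{abstract}

\section{Introduction}

Group testing asks how few pooled tests are needed to find $k$ defective items among $n$, when each test reveals only whether its pool contains a defective \cite{AJS}. For non-adaptive testing with $k=\Theta(n^\theta)$ and no restriction on the pools, the answer is known up to a factor $1+o(1)$ \cite{Coj20}. The optimal pools have size of order $n/k$, which dilution or equipment limits may rule out. This has led to the study of tests containing at most $\rho$ items \cite{Gan19,Geb22,TTS}.

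For bounded $\rho$, the optimal number of tests was found in \cite{Geb22}. For growing $\rho$, Tan, Tan, and Scarlett \cite{TTS} obtained upper and lower bounds and left the exact threshold open (see also the account in the current version of \cite{AJS}). In this paper, we determine the threshold for growing $\rho$, apart from a gap of less than $1.5\%$ in a countable family of critical scalings.

\subsection{Problem Setup}

The defective set $\K$ is a uniformly random $k$-subset of $\{1,\dots,n\}$, where $k=\Theta(n^\theta)$ and $\theta\in(0,1)$ is fixed. A \emph{design} consists of $T$ tests, chosen in advance, each containing at most $\rho$ items. We write $\partial i$ for the set of tests containing item $i$, call $|\partial i|$ its \emph{degree}, and set $\partial S=\bigcup_{i\in S}\partial i$. The decoder knows the design and observes the set $\partial\K$ of positive tests. Its error probability is $P_e=\PP[\widehat\K\ne\K]$.

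\begin{definition}
We call $T^*$ a \emph{threshold} if the following hold for every fixed $\epsilon\in(0,1)$. Some design with at most $(1+\epsilon)T^*$ tests has $P_e\to0$, and every design and decoder with at most $(1-\epsilon)T^*$ tests has $\liminf P_e>0$. The threshold is \emph{strong} if $P_e\to1$ in the latter case.
\end{definition}

We use the following terminology.
\begin{itemize}
\item An item $i$ is \emph{possibly defective} (PD) if $\partial i\subseteq\partial\K$.
\item A test is \emph{private} to a defective if it contains that defective and no other. A defective with no private test is \emph{masked}.
\item A set $S$ is \emph{satisfying} if $\partial S=\partial\K$.
\end{itemize}
We use two decoders from \cite{ABJ}. The smallest satisfying set (SSS) decoder outputs a satisfying set of minimum size. The definite defectives (DD) decoder outputs the items that are the only PD item in some test. If DD outputs $\K$, then every satisfying set contains $\K$, so SSS also succeeds.

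\textbf{Notation.} Logarithms are natural, $H$ is the binary entropy function in nats, and w.h.p.\ means with probability $1-o(1)$. The letters $c,C$ denote positive constants that may change between occurrences. Throughout,
\[
p=\frac kn,\qquad \lambda=\frac{k\rho}{n}.
\]
When $\rho=\Theta((n/k)^\beta)$ with $\beta\in(0,1)$, we also set
\begin{equation}\label{eq:ab}
a=\frac1{1-\beta},\quad b=\frac{\theta}{(1-\theta)(1-\beta)},\qquad\text{so that}\qquad \frac1p=\Theta(\lambda^{-a}),\quad k=\Theta(\lambda^{-b}),\quad n=\Theta(\lambda^{-a-b}).
\end{equation}

\subsection{Related Work}

\subsubsection{Size-Constrained Tests}
The known bounds, expressed as multiples of $n/\rho$, are as follows.
\begin{itemize}
\item \textbf{First bounds \cite{Gan19}:} A multiple of essentially $a$ is necessary, and any integer multiple exceeding $a+b$ suffices.
\item \textbf{Bounded $\rho$ \cite{Geb22}:} If $\rho\ge1+\lfloor\frac\theta{1-\theta}\rfloor$, the optimal multiple is $\max\{1+\lfloor\frac{\theta}{1-\theta}\rfloor,\frac{2\rho}{\rho+1}\}$.
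\item \textbf{Achievability for $\beta\in(0,1)$ \cite[Thm.~3]{TTS}:} DD with a doubly-regular design attains any integer multiple $r$ satisfying $r>b$ and $r\ge a+1$ (if $\theta\ge\frac12$), or $r\ge a+b/a$ (if $\theta<\frac12$).
\item \textbf{Converse for $\beta\in(0,1)$ \cite[Thm.~4]{TTS}:} The multiple $\max\{2,a,\lceil b-2(a-1)\rceil\}$ is necessary.
\end{itemize}
To our knowledge, the last two bounds have not been improved since.

\subsubsection{Unconstrained Tests}
Here the threshold is $\max\{\frac{1-\theta}{\log2},\frac{\theta}{\log^22}\}k\log n$. Coja-Oghlan \emph{et al.}\ attained it with near-constant tests-per-item designs \cite{Coj19}, and then proved the general converse and gave an efficient spatially coupled scheme \cite{Coj20}; see \cite{Bay22} for other sparsity regimes. Doubly-regular designs were studied heuristically in \cite{Mez08}, and were proved optimal for $\theta\ge\frac12$ in \cite[Thm.~1]{TTS}.

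\subsection{Contributions}
\begin{itemize}
\item \textbf{Non-critical scalings:} For $\rho=\Theta((n/k)^\beta)$, we find the threshold and attain it with almost-linear decoding time. The threshold involves a failure event that is distinct from the familiar counting and masking obstructions.
\item \textbf{Critical scalings:} We give bounds that coincide for $\rho\le1.8(n/k)^\beta$ and always differ by less than $1.5\%$. Thus, for $\rho=\lfloor(n/k)^\beta\rfloor$, the threshold is determined for all $(\theta,\beta)\in(0,1)^2$.
\item \textbf{Large tests:} We find the threshold for $\rho\ge(n/k)^{1-o(1)}$, and show that a doubly-regular design attains it for every $\theta$.
\end{itemize}
Remarks \ref{rem:ach} and \ref{rem:conv} identify the ideas that we take from earlier work.

\section{Main Results}

We use the block-structured doubly-regular design of \cite{Bro20,TTS}, which we call the \emph{block design}. It has $r$ independent \emph{rounds}, and each round is a uniformly random partition of the items into $n/s$ tests of size $s$. If $s$ does not divide $n$, we first add fewer than $s$ dummy non-defective items.

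\subsection{Non-Critical Scalings}

We call $(\theta,\beta)$ \emph{critical} if $a$ is an integer, $a\ge3$, and $b<a-1$. Equivalently, $\beta=1-\frac1d$ and $\theta<\frac{d-1}{2d-1}$ for some integer $d\ge3$.

\begin{theorem}\label{thm:main}
Let $\rho=\Theta((n/k)^\beta)$ with $\beta\in(0,1)$, and suppose that $(\theta,\beta)$ is not critical. Then $r^*n/\rho$ is a threshold, where
\begin{equation}\label{eq:rstar}
r^*=1+\Big\lfloor\max\Big\{a,\,b,\,\frac{a+b+1}2\Big\}\Big\rfloor .
\end{equation}
It is attained by the block design with $s=\rho$ and $r=r^*$, using a decoder that runs in time $n^{1+o(1)}$. The threshold is strong if the maximum in \eqref{eq:rstar} is not an integer.
\end{theorem}

By \eqref{eq:ab}, $r^*$ is the least integer $r$ for which the following three quantities all vanish:
\begin{equation}\label{eq:three}
\lambda^r/p,\qquad k\lambda^r,\qquad n\lambda^{2r-1}.
\end{equation}
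With $r$ rounds, the first is the order of the number of non-defective PD items per defective, and the second is that of the number of masked defectives. The third counts pairs of a defective and a non-defective that share a test, while their other $2r-2$ tests are made positive by other defectives. The two members of such a pair can be exchanged without affecting the outcomes. Table \ref{tab} gives examples; in its first row, the third obstruction is the only one that rules out $r=2$.

\begin{table}[h]
\centering
\caption{Number of tests in multiples of $n/\rho$, for $\rho=\lfloor(n/k)^\beta\rfloor$. The last row is critical.}\label{tab}
\begin{tabular}{c|ccc}
$(\theta,\beta)$ & Converse in \cite{TTS} & Threshold & Achievability in \cite{TTS}\\\hline
$(1/2,\,2/5)$ & $2$ & $3$ & $3$\\
$(1/2,\,7/10)$ & $10/3$ & $4$ & $5$\\
$(3/4,\,3/4)$ & $6$ & $13$ & $13$\\
$(1/4,\,1/2)$ & $2$ & $3$ & $3$\\
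$(1/4,\,2/3)$ & $3$ & $3$ & $4$
\end{tabular}
\end{table}

\subsection{Critical Scalings}

For an integer $d\ge3$, define
\[
\gamma_d=\max_{0<y\le1}\Big\{\frac{H(y)}y+(d-1)\log y\Big\},\qquad
\overline\rho=\Big(\frac{en}k\Big)^{1-1/d},\qquad \underline\rho=e^{-\gamma_d/d}\,\overline\rho,\qquad
T_d(z)=\frac{(d+1)n}{\rho+\min\{\rho,z\}/d}.
\]

\begin{theorem}\label{thm:crit}
Let $\rho=\Theta((n/k)^\beta)$, where $(\theta,\beta)$ is critical with $a=d$, and fix $\epsilon\in(0,1)$. Some design with at most $(1+\epsilon)T_d(\underline\rho)$ tests has $P_e\to0$ under SSS decoding. Every design with at most $(1-\epsilon)T_d(\overline\rho)$ tests has $P_e\to1$. In particular, $dn/\rho$ is a strong threshold if $\rho\le\underline\rho$.
\end{theorem}

Since $(H(y)/y)'=y^{-2}\log(1-y)$, the maximum defining $\gamma_d$ is attained at the positive root of $1-y=e^{-(d-1)y}$. This gives $\gamma_3=0.1792\ldots$, and $\gamma_d$ is non-negative and non-increasing in $d$. Consequently,
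\[
\underline\rho>1.8\,(n/k)^\beta,\qquad \frac{T_d(\underline\rho)}{T_d(\overline\rho)}\le\frac{d+1}{d+e^{-\gamma_d/d}}<1.015 .
\]

The upper bound uses the following \emph{two-class design}, with parameters $\rl+\rh=\rho$. Let $T$ be the least multiple of $d(d+1)$ with $T(\frac{\rl}d+\frac{\rh}{d+1})\ge n$, and add dummy items to obtain equality. Label $n_{\rm L}=T\rl/d$ random items \emph{light} and the rest \emph{heavy}. On the same $T$ tests, superimpose two independent block designs: one for the light items with $(r,s)=(d,\rl)$, and one for the heavy items with $(r,s)=(d+1,\rh)$. Every test has size $\rho$, and $T=(1+o(1))T_d(\rl)$. When $\rh=0$, this is the block design.

\subsection{Large Tests and Unconstrained Testing}

\begin{theorem}\label{thm:large}
Let $\rho\ge(n/k)^{1-o(1)}$, and set $\nu=\min\{\lambda,\log2\}$ and $q=1-e^{-\nu}$. Then
\begin{equation}\label{eq:Tlarge}
T^*=\max\bigg\{\frac{k\log(n/k)}{H(q)},\ \frac{k\log k}{\nu\log(1/q)}\bigg\}
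\end{equation}
is a strong threshold. It is attained by the block design with $s=\lfloor\nu n/k\rfloor$ and SSS decoding. If $\rho=o(n/k)$, then DD decoding suffices.
\end{theorem}

For $\nu=\log2$, \eqref{eq:Tlarge} is the unconstrained threshold, and the converse is that of \cite{Coj20}. The achievability part in this case extends the optimality of the block design from $\theta\ge\frac12$ to all $\theta\in(0,1)$.

\begin{remark}
The proofs cover every sequence $\rho\to\infty$. Along a subsequence, either Theorem \ref{thm:large} applies, or $\lambda\le n^{-\Omega(1)}$ and each quantity in \eqref{eq:three} converges in $[0,\infty]$ for every $r$. In the latter case, let $r$ be the least integer for which all three vanish. Propositions \ref{prop:ach} and \ref{prop:conv} show that $rn/\rho$ is a threshold, unless $d=r-1\ge3$ satisfies $\lambda^d/p=\Theta(1)$, $k\lambda^d\to0$, and $n\lambda^{2d-1}\to0$. In that case, the proof of Theorem \ref{thm:crit} applies unchanged.
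\end{remark}

\section{Achievability Analysis}

Our designs are invariant under relabeling the items, so we treat $\K$ as fixed. Dummy items change $n$ by a factor $1+O(1/k)$, and we absorb them into $n$. Both analyses below rest on two observations.
\begin{enumerate}
\item \textbf{Placements:} The test that an item receives in a round is called a \emph{placement}. Suppose that a round splits $N=\Theta(n)$ items into $m$ tests. Given the other rounds and the placements of at most $3k$ other items, an item lands in any specified test with probability at most
\begin{equation}\label{eq:place}
\frac{N/m}{N-3k}\le\frac\kappa m,\qquad\text{where }\kappa=1+O(p).
\end{equation}
\item \textbf{Swaps:} Let $B\subseteq\K$ and $B'\cap\K=\emptyset$, with $|B|=|B'|=\ell\ge1$. We call $(B,B')$ an \emph{$\ell$-swap} if $(\K\setminus B)\cup B'$ is satisfying, and we write $x=\ell/k$. In a swap, the items of $B'$ are PD, and they meet every test in $\partial\K\setminus\partial(\K\setminus B)$.

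If no defective is masked and there is no swap, then SSS succeeds. Indeed, a satisfying set $S\ne\K$ with $|S|\le k$ cannot then be contained in $\K$, and enlarging it to size $k$ with items of $\K$ would give a swap.
\end{enumerate}

\begin{remark}\label{rem:ach}
(\emph{Relation to earlier techniques}) Treating small and large swaps separately, and controlling the small ones through private tests, follows \cite{Coj19}. With boundedly many rounds, a defective may have only one private test, and this produces the third term in \eqref{eq:rstar}. The two-class design extends the mixture of degrees one and two in \cite{Geb22}. The count of large swaps in the critical case is a first-moment bound of the kind used for planted matchings \cite{MMX,VY}.
\end{remark}

\subsection{Bounded Number of Rounds (Theorems \ref{thm:main} and \ref{thm:crit})}

\begin{proposition}\label{prop:ach}
Fix $d\ge2$, write $\mu=\lambda^d/p$, and suppose that $k\lambda^d\to0$ and $n\lambda^{2d-1}\to0$. Then SSS succeeds w.h.p.\ in each of the following cases:
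\begin{itemize}
\item[(a)] $\mu\to0$, and the design is the block design with $(r,s)=(d,\rho)$. In this case, decoding takes time $n^{1+o(1)}$.
\item[(b)] $d\ge3$, $\mu=\Theta(1)$, and the design is a two-class design with $\rl=\Theta(\rho)$, with $\rh=\Theta(\rho)$ or $\rh=0$, and with $\rl\le(1-\delta)\underline\rho$ for a fixed $\delta>0$.
\end{itemize}
\end{proposition}

By \eqref{eq:ab}, part (a) with $d=r^*$ gives the achievability part of Theorem \ref{thm:main}. Part (b) with $\rl=\lfloor(1-\delta)\min\{\rho,\underline\rho\}\rfloor$ and small $\delta$ gives that of Theorem \ref{thm:crit}. We now prove the proposition, deferring the running time to Appendix \ref{app:dec}.

In case (b), we condition on the labels. Every item has degree $d$ or $d+1$, and there are at most $(d+1)k$ positive tests. By \eqref{eq:place}, a placement hits a specified test with conditional probability at most $C\lambda/k$, and a specified set of $O(k)$ tests with conditional probability at most $C\lambda$.

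\noindent\textbf{Step 1 (masking):} The expected number of masked defectives is at most $k(C\lambda)^d\to0$. Let $\mathcal E$ be the event that there are none.

\noindent\textbf{Step 2 (small swaps):} Fix $B$ and $B'$ of size $\ell$, and let $u=|\partial\K\setminus\partial(\K\setminus B)|\le(d+1)\ell$. The items of $B'$ have $z\in[d\ell,(d+1)\ell]$ placements in total. In a swap, $u$ of these hit $u$ specified tests, and the rest hit positive tests. Given the placements of $\K$, this has probability at most
\begin{equation}\label{eq:cover}
z^u(C\lambda/k)^u(C\lambda)^{z-u}\le(C\lambda^d)^\ell x^u .
\end{equation}

To average $x^u$, expose the placements of $\K\setminus B$, and then those of the items of $B$ one item at a time. Let $f_i$ be the number of tests of $i\in B$ that contain no previously exposed item. Then $u=\sum_{i\in B}f_i$, and on $\mathcal E$ we have $f_i\ge1$ for all $i$. Given the past, $f_i=f$ has probability at most $2^{d+1}(C\lambda)^{|\partial i|-f}$. Hence
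\[
\E\big[x^{f_i}\mathbf 1\{f_i\ge1\}\,\big|\,\text{past}\big]\le C\sum_{f=1}^{|\partial i|}x^f\lambda^{|\partial i|-f}\le C(x\lambda^{d-1}+x^d),
\]
and so $\E[x^u\mathbf 1_{\mathcal E}]\le(C(x\lambda^{d-1}+x^d))^\ell$. There are at most $\binom k\ell\binom n\ell\le(e^2/(x^2p))^\ell$ pairs $(B,B')$. Combining these bounds with \eqref{eq:cover}, and using $1/x\le k$, we obtain
\begin{equation}\label{eq:small}
\PP[\mathcal E\text{ holds and an $\ell$-swap exists}]\le\Big(C\mu\Big(\frac{\lambda^{d-1}}x+x^{d-2}\Big)\Big)^\ell\le\big(Cn\lambda^{2d-1}+C\mu x^{d-2}\big)^\ell .
\end{equation}

In case (a), the base in \eqref{eq:small} is $o(1)$ uniformly in $\ell\le k$. The sum over $\ell$ therefore vanishes, which proves (a). In case (b), since $d\ge3$, there is a constant $x_0>0$ such that the base is at most $\frac12$ for $\ell\le x_0k$. The base also tends to zero for each fixed $\ell$. By dominated convergence, w.h.p.\ there is no swap with $\ell\le x_0k$.

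\noindent\textbf{Step 3 (large swaps in case (b)):} Let $\xi=\sqrt\lambda$. The expected number of defectives sharing a test with another defective is $O(\lambda k)$. The expected number of heavy non-defective PD items is $O(n\lambda^{d+1})=O(\lambda k)$. Thus, w.h.p., both numbers are at most $\xi k$, and the number of light defectives is $k_{\rm L}=(1+o(1))pn_{\rm L}$. Suppose that these events hold, and that $(B,B')$ is a swap with $\ell>x_0k$.

Let $h$ and $h'$ be the numbers of heavy items in $\K$ and $\K'=(\K\setminus B)\cup B'$. Then
\[
dk+h-O(\xi k)\le|\partial\K|=|\partial\K'|\le dk+h'.
\]
Since $B'$ has at most $\xi k$ heavy items, it follows that $B$ has $O(\xi k)$ heavy items. Choose sets of light items $B_1\subseteq B$ and $B_1'\subseteq B'$ of a common size $\ell_1=\ell-O(\xi k)\ge x_0k/2$.

Every private test of an item of $B_1$ contains an item of $B'$, and $B'\setminus B_1'$ meets only $O(\xi k)$ tests. Hence, with $w=\lceil C\xi k\rceil=o(k)$, the following holds in each of the $d$ light rounds: all items of $B_1'$ lie in positive tests, and $\ell_1-w$ of them lie in distinct tests of $\partial B_1$.

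Let $m=T/d$. For fixed $B_1$ and $B_1'$, and given the placements of $\K$, the probability of this event in one round is at most
\[
\binom{\ell_1}{w}\frac{\ell_1!}{w!}\big((d+1)k\big)^w\Big(\frac\kappa m\Big)^{\ell_1}=e^{o(k)}\frac{\ell_1!}{m^{\ell_1}} .
\]
Put $y=\ell_1/k_{\rm L}$. By Stirling's formula and $n_{\rm L}=m\rl$, the expected number of such pairs $(B_1,B_1')$ is at most
\[
e^{o(k)}\binom{k_{\rm L}}{\ell_1}\frac{n_{\rm L}^{\ell_1}}{\ell_1!}\Big(\frac{\ell_1!}{m^{\ell_1}}\Big)^d
\le\exp\Big(\ell_1\Big[\frac{H(y)}y+(d-1)\log y+d\log\frac{\rl}{\overline\rho}\Big]+o(k)\Big).
\]
The bracket is at most $d\log(1-\delta)<0$ by the definition of $\underline\rho$. Summing over $\ell_1\ge x_0k/2$ gives $e^{-\Omega(k)}$, which proves (b).

\subsection{Growing Number of Rounds (Theorem \ref{thm:large})}

Let $m=n/s$ and $L=\log(n/k)$. Replacing $\nu$ by $k/m$ changes $T^*$ by a factor $1+o(1)$, so we take $\nu=k/m\le\log2$. Choose $r=\lceil(1+\epsilon)T^*/m\rceil$, so that $T=rm$ satisfies
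\begin{equation}\label{eq:rchoice}
q^r\le k^{-1-\epsilon},\qquad TH(q)\ge(1+\epsilon)kL .
\end{equation}
Since $\nu\ge n^{-o(1)}$, we have $r\to\infty$, and thus $T=(1+\epsilon+o(1))T^*$. We also have $r=O(\log n)$. By passing to subsequences, it suffices to treat the cases $\nu\to0$ and $\nu=\Theta(1)$.

\noindent\textbf{Step 1 (private tests):} By \eqref{eq:place}, a given defective lacks a private test in a given round with probability at most $1-(1-\kappa/m)^k=(1+o(1))q$. The rounds are independent and $q\le\frac12$. Hence it has fewer than $\delta r$ private tests with probability at most
\[
e^{rH(\delta)}\big((1+o(1))q\big)^{(1-\delta)r}\le q^{\,r(1-\delta-H(\delta)/\log2-o(1))}.
\]
For a small constant $\delta>0$, this is $o(1/k)$ by \eqref{eq:rchoice}. Thus, w.h.p., every defective has at least $\delta r$ private tests. In Steps 2 and 3, we condition on placements of $\K$ with this property.

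\noindent\textbf{Step 2 (DD when $\nu\to0$):} Here $H(q)=(1+o(1))\nu\log(1/\nu)$, so \eqref{eq:rchoice} gives $\bar\mu:=(\kappa\nu)^r/p\le p^{\epsilon/2}$. Fix a defective and $v=\lceil\delta r\rceil$ of its private tests. If DD misses this defective, then each of these tests contains a non-defective PD item. Choose one such witness per test, and group the tests according to their witness.

Each round has at most $k$ positive tests. A group of $g$ tests therefore contributes a factor of at most $n(\kappa/m)^g(\kappa k/m)^{r-g}=\bar\mu k^{1-g}$ to the union bound. Build the grouping one test at a time: each test either opens a new group, with factor $\bar\mu$, or joins one of at most $r$ groups, with factor $1/k$. The probability of missing the defective is thus at most $(\bar\mu+r/k)^v=n^{-\Omega(v)}$. This is $o(1/k)$ because $v\to\infty$, so DD succeeds w.h.p.

\noindent\textbf{Step 3 (small swaps when $\nu=\Theta(1)$):} Now $r=\Theta(\log n)$ and $T=\Theta(kL)$. In an $\ell$-swap, $B'$ meets at least $\delta r\ell$ specified private tests. This has probability at most $x^{\delta r\ell}$, since $\kappa\ell/m\le x$. For a small enough constant $x_0>0$, the expected number of swaps with $\ell\le x_0k$ is at most $\sum_{\ell\ge1}(n^2x_0^{\delta r})^\ell=o(1)$.

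\noindent\textbf{Step 4 (large swaps when $\nu=\Theta(1)$):} By \eqref{eq:place}, an event determined by the placements of at most $2k$ items has probability at most $\kappa^{2kr}=e^{o(k)}$ times its probability under independent uniform placements.

Under independent placements, McDiarmid's inequality \cite[Thm.~6.2]{BLM} shows that for $A\subseteq\K$, the size $|\partial A|$ deviates from its mean by more than $r^{-1/3}T$ with probability at most $2e^{-2r^{1/3}k}$. A union bound over the $2^k$ sets $A$ shows that, w.h.p.\ in our design,
\[
|\partial A|=T\big(1-e^{-\nu|A|/k}\big)+o(T)\quad\text{uniformly over }A\subseteq\K .
\]
Condition on such placements of $\K$, and fix $B$ and $B'$ with $x>x_0$. In a swap, $B'$ avoids $Z=Te^{-\nu}+o(T)$ negative tests and meets $U=T(e^{-\nu(1-x)}-e^{-\nu})+o(T)$ specified tests.

Pass to independent placements of $B'$, and replace the $\ell$ placements in each round by a Poisson number with mean $\ell$. The latter step costs a factor of at most $(e\sqrt\ell)^r=e^{o(k)}$, and the tests then receive independent Poisson$(\nu x)$ numbers of items. Hence the probability of a swap is at most
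\[
e^{o(k)}e^{-\nu xZ}(1-e^{-\nu x})^U=e^{-TF(x)+o(T)},\qquad F(x):=e^{-\nu(1-x)}H(e^{-\nu x}).
\]
We have $F(0)=0$ and $F(1)=H(q)$. The derivative
\[
F'(x)=-\nu e^{-\nu(1-x)}\log(1-e^{-\nu x})=\nu e^{-\nu}\sum_{j\ge1}\frac{e^{-(j-1)\nu x}}j
\]
is decreasing, so $F(x)\ge xH(q)$. There are at most $2^k(en/\ell)^\ell=e^{xkL+O(k)}$ pairs $(B,B')$. By \eqref{eq:rchoice}, the expected number of swaps with $\ell>x_0k$ is at most $e^{-\epsilon x_0kL+o(kL)}\to0$. This completes the achievability part of Theorem \ref{thm:large}.

\section{Converse Analysis}

It suffices to consider deterministic designs and optimal decoding. Given the outcomes, $\K$ is uniform over the satisfying $k$-sets. If there are $N$ of these, the optimal success probability is $\E[1/N]$. We may add empty tests, reveal information to the decoder, and pass to subsequences.

We use Harris's inequality \cite{Har60}: for a random set with independent inclusions, the probability of an intersection of increasing events is at least the product of their probabilities, and likewise for decreasing events.

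\begin{remark}\label{rem:conv}
(\emph{Relation to earlier techniques}) Bounding masking probabilities through correlation and Jensen inequalities is due to \cite{Ald18}, and generating $\K$ in stages appears in \cite{Coj20}. Lemma \ref{lem:count} adapts the counting bound for finitely divisible items in \cite{Geb22}. Alternating cycles are the standard obstruction for planted matchings \cite{MMX}. The converses in \cite{Geb22,TTS} extract items that are far apart in order to obtain independence, which costs a factor of about $\rho^2$. We avoid this loss by using concentration instead. The key point is that our statistics have mean $\Omega(n/k)$, while one item changes them by only about $\rho$.
\end{remark}

\subsection{Auxiliary Results}

Let $n_{\le j}$ denote the number of items of degree at most $j$.

\begin{lemma}\label{lem:count}
Fix $j\ge1$ and $\alpha>0$, and suppose that $T/k\to\infty$. If $n_{\le j}\ge\alpha n$ and $n_{\le j}\ge(1+\alpha)\frac Tj(e/p)^{1-1/j}$, then $P_e\to1$. In particular, the conclusion holds if $T=O(n/\rho)$, $\lambda^j/p\to\infty$, and $n_{\le j}=\Omega(n)$.
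\end{lemma}
\begin{proof}
Reveal the status of all items of degree above $j$. W.h.p., there remain $h=(1+o(1))pn_{\le j}$ defectives. They form a uniformly random choice among $\binom{n_{\le j}}h=((1+o(1))e/p)^h$ sets. The set of tests that they meet has size at most $jh$, so it takes at most $(eT/(jh))^{jh}$ values. Since $eT/(jh)\le(1+o(1))(e/p)^{1/j}/(1+\alpha)$, the conditional success probability is at most $(1+\alpha-o(1))^{-jh}\to0$. For the last claim, note that $\lambda^j/p\to\infty$ is equivalent to $(1/p)^{1-1/j}=o(\rho)$.
\end{proof}

Fix $\eta\in(0,1)$, and let $\K_0$ contain each item independently with probability $p_0=(1-\eta)p$. We call two items $i,j\notin\K_0$ \emph{twins} if $\partial i\setminus\partial\K_0=\partial j\setminus\partial\K_0$.

\begin{lemma}\label{lem:twins}
Suppose that w.h.p.\ there are at least $w/p$ disjoint pairs of twins, where $w=w(n)$ is deterministic. If $w=\Omega(1)$, then $\liminf P_e>0$. If $w\to\infty$, then $P_e\to1$.
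\end{lemma}
\begin{proof}
Generate $\K$ by adding $h=k-|\K_0|$ uniformly random further items to $\K_0$, or afresh if $|\K_0|>k$. By symmetry, $\K$ is uniform. W.h.p., $h=(1+o(1))\eta k$.

Given such a $\K_0$, fix $\lceil w/p\rceil$ disjoint pairs of twins, and let $Z$ be the number of pairs containing exactly one defective. With $n'=n-|\K_0|$, one pair has this property with probability $\pi=\frac{2h(n'-h)}{n'(n'-1)}=(2+o(1))\eta p$. Two pairs both have it with probability at most $\pi^2\frac{n'(n'-1)}{(n'-2)(n'-3)}$. Hence $\E Z\ge\eta w$ and $\E Z^2\le\E Z+(1+o(1))(\E Z)^2$.

By the second moment method, $\PP[Z\ge1]=\Omega(1)$ if $w=\Omega(1)$, and $Z\to\infty$ in probability if $w\to\infty$. Exchanging the two members of any collection of these $Z$ pairs preserves the outcomes, so $N\ge2^Z$.
\end{proof}

\begin{lemma}\label{lem:var}
Let $A$ be a random set with independent inclusions, let $W(A)\ge0$ be increasing, and set $\Delta_i=W(A)-W(A\setminus\{i\})$. If $\Delta_i\le C_1$ and $\sum_i\Delta_i\le C_2W$ always hold, then $\Var W\le C_1C_2\,\E W$.
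\end{lemma}
\begin{proof}
The Efron--Stein inequality \cite[Thm.~3.1]{BLM} gives $\Var W\le\sum_i\E\Delta_i^2\le C_1C_2\,\E W$.
\end{proof}

The last auxiliary result is a supersaturation theorem of Simonovits.

\begin{lemma}[{\cite[Thm.~1.5(a)]{MS}}]\label{lem:cycles}
For each $\ell\ge2$, there are constants $c_\ell,C_\ell>0$ such that every simple graph with $v$ vertices and $E\ge C_\ell v^{1+1/\ell}$ edges has at least $c_\ell(E/v)^{2\ell}$ cycles of length $2\ell$.
\end{lemma}

\subsection{Non-Critical Scalings (Theorem \ref{thm:main})}

\begin{proposition}\label{prop:conv}
Fix $d\ge1$ and $\epsilon\in(0,1)$. Suppose that $\rho\to\infty$, $\lambda\to0$, and $T\le(1-\epsilon)(d+1)n/\rho$.
\begin{itemize}
\item[(a)] If one of $\lambda^d/p$, $k\lambda^d$, and $n\lambda^{2d-1}$ tends to infinity, then $P_e\to1$.
\item[(b)] If $k\lambda^d=\Omega(1)$ or $n\lambda^{2d-1}=\Omega(1)$, then $\liminf P_e>0$.
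\item[(c)] If $d=2$ and $\lambda^2/p=\Omega(1)$, then $\liminf P_e>0$.
\end{itemize}
\end{proposition}

To deduce the converse part of Theorem \ref{thm:main}, take $d=r^*-1$ and use \eqref{eq:ab}. If the maximum in \eqref{eq:rstar} is not an integer, then it exceeds $d$, and (a) applies. Otherwise it equals $d$, and (b) applies unless $d=a$ and $b<a-1$. In that remaining case, $a>1$ and non-criticality force $d=2$, so (c) applies.

We now prove the proposition. Add empty tests so that $T=\Theta(n/\rho)$, which gives $T/k\to\infty$. The degrees sum to at most $T\rho$, so $n_{\le d}\ge\epsilon n$. If $\mu=\lambda^d/p\to\infty$, then Lemma \ref{lem:count} gives $P_e\to1$. We may therefore assume that $\mu=O(1)$, and this forces $d\ge2$ because $\lambda/p=\rho\to\infty$. By Lemma \ref{lem:count} with $j=1$, we may also assume that $n_{\le1}<\epsilon n/2$. The set $S$ of items with degree in $\{2,\dots,d\}$ then has size at least $\epsilon n/2$.

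\subsubsection*{Part I (Proof of (a) and (b))}

\textbf{Step 1 (splitting the items):} We claim that there are disjoint sets $S_0,S_1\subseteq S$ such that $|S_1|\ge\epsilon n/8$ and every test meeting $S_1$ contains at least $\delta\rho$ items of $S_0$, where $\delta=\frac{\epsilon}{40(d+1)}$.

Put each item of $S$ into $S_0$ independently with probability $\frac12$, and call a test \emph{thin} if it has fewer than $\delta\rho$ items of $S_0$. Let $S_1$ consist of the items of $S\setminus S_0$ that lie in no thin test. The tests with fewer than $4\delta\rho$ items of $S$ contain at most $4\delta\rho T\le\epsilon n/10$ such items in total. Any other test is thin with probability $o(1)$, since $\rho\to\infty$. Hence $\E|S_1|\ge\epsilon n/4-\epsilon n/10-o(n)$, and the claim follows. We fix such sets $S_0$ and $S_1$.

\textbf{Step 2 (concentration):} Take $\eta=\frac12$ and $A=\K_0\cap S_0$. Partition $S_1$ into classes according to the \emph{trace} $\partial i\setminus\partial A$, and let
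\[
W=|S_1|-(\text{number of classes}).
\]
Classes can only merge as $A$ grows, so $W$ is increasing. Deleting an element of $A$ decreases $W$ by at most the number of items that lie in non-singleton classes and whose trace changes. One deletion changes at most $d\rho$ traces. Each trace is changed by at most $d$ of the possible deletions, and at most $2W$ items lie in non-singleton classes. Lemma \ref{lem:var} therefore gives
\begin{equation}\label{eq:varW}
\Var W\le2d^2\rho\,\E W .
\end{equation}

\textbf{Step 3 (the mean):} Each test meeting $S_1$ lies in $\partial A$ with probability at least $1-(1-p_0)^{\delta\rho}\ge c\lambda$. By Harris's inequality, each item of $S_1$ has empty trace with probability at least $(c\lambda)^d$. These items form one class, so
\begin{equation}\label{eq:mean1}
\E W\ge|S_1|(c\lambda)^d-1=\Omega(k\lambda^d/p)-1 .
\end{equation}

For a second bound, assign each item of $S_1$ to one of its tests. Let $z_t$ be the number of items assigned to test $t$, and let $N_t$ be the number of these whose other tests all lie in $\partial A$. The items counted by $N_t$ have the same trace, so $W\ge\sum_t(N_t-1)_+$.

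An item $i$ assigned to $t$ is counted with probability $\pi_i\ge\pi:=(c\lambda)^{d-1}$. Applying Harris's inequality to the decreasing events that these items are not counted, we obtain
\[
\E(N_t-1)_+=\E N_t-1+\PP[N_t=0]\ge\sum_i\pi_i-1+\prod_i(1-\pi_i).
\]
The right-hand side is non-decreasing in each $\pi_i$. It is therefore at least $\E(X-1)_+$ for $X\sim{\rm Binomial}(z_t,\pi)$, and hence at least $\binom{z_t}2\pi^2(1-\pi)^{z_t}$. Since $\pi\to0$ and $z_t\pi=O(\rho\lambda^{d-1})=O(\mu)=O(1)$, we have $(1-\pi)^{z_t}=\Omega(1)$. By convexity, $\sum_t\binom{z_t}2\ge\frac{|S_1|}2\big(\frac{|S_1|}T-1\big)=\Omega(n\rho)$. Thus
\begin{equation}\label{eq:mean2}
\E W=\Omega(n\rho\lambda^{2d-2})=\Omega(n\lambda^{2d-1}/p).
\end{equation}

\textbf{Step 4 (finding twins):} By \eqref{eq:mean1} and \eqref{eq:mean2}, we have $p\,\E W\to\infty$ in the remaining cases of (a), and $p\,\E W=\Omega(1)$ in (b). Then \eqref{eq:varW} gives $\Var W/(\E W)^2=O(\lambda)\to0$, so $W\ge\E W/2$ w.h.p.

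The classes contain at least $W/2$ disjoint pairs with equal traces. These pairs depend only on $A$, and each meets $\K_0$ with conditional probability at most $p$. By Markov's inequality, w.h.p.\ at least half of them avoid $\K_0$, and these are twins. Lemma \ref{lem:twins} with $w=p\,\E W/8$ proves (a) and (b).

\subsubsection*{Part II (Proof of (c))}

Here $\rho^2p=\mu=\Theta(1)$, and every item of $S$ has degree two. If these items have fewer than $\epsilon n/4$ distinct sets of tests, then there are at least $\epsilon n/8$ disjoint pairs with identical tests. W.h.p.\ half of these pairs avoid $\K_0$, and Lemma \ref{lem:twins} gives $P_e\to1$.

Otherwise, keep one item for each distinct pair of tests, and view it as an edge between them. This gives a simple graph on $T$ vertices with $\Omega(\rho T)$ edges and maximum degree at most $\rho$. Since $\rho=n^{\Omega(1)}$, we can fix $\ell\ge2$ with $T^{1/\ell}=o(\rho)$. By Lemma \ref{lem:cycles}, the number $M$ of ordered cycles $(t_1,\dots,t_{2\ell})$ is $\Omega(\rho^{2\ell})$.

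Let $X$ count the ordered cycles whose \emph{odd} edges $t_1t_2,t_3t_4,\dots$ are all defective and whose other edges are all non-defective. The two sets of edges cover the same tests, so $X\ge1$ implies $N\ge2$. Moreover, $\E X=(1+o(1))Mp^\ell=\Omega(1)$.

Fix an ordered cycle and $1\le j\le\ell$. The number of ordered cycles having exactly $j$ odd edges in common with it is $O(\rho^{2(\ell-j)})$. Indeed, there are $O(1)$ ways to choose the shared edges with their positions and orientations. Going around the cycle from one of them, each of the other $2(\ell-j)$ vertices has at most $\rho$ choices. Any $g$ given items are all defective with probability at most $p^g$, so
\[
\E X^2\le M^2p^{2\ell}+Mp^\ell\sum_{j=1}^\ell O\big((\rho^2p)^{\ell-j}\big)=O\big((\E X)^2\big).
\]
Hence $P_e\ge\frac12\PP[X\ge1]\ge(\E X)^2/(2\E X^2)=\Omega(1)$. This completes the proof of Theorem \ref{thm:main}.

\subsection{Critical Scalings (Theorem \ref{thm:crit})}

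Add empty tests so that $T=\lfloor(1-\epsilon)T_d(\overline\rho)\rfloor=\Theta(n/\rho)$. Suppose that $P_e$ stays bounded away from one along a subsequence. Since $\lambda^{d-1}/p\to\infty$ and $T\overline\rho=\Theta(n)$, Lemma \ref{lem:count} implies that, along this subsequence,
\[
n_{\le d-1}=o(n),\qquad n_{\le d}\le\min\{n,\,T\overline\rho/d\}+o(n).
\]
Summing the degrees gives $T\rho\ge(d+1)n-n_{\le d}-d\,n_{\le d-1}$. It follows that $T\rho\ge dn-o(n)$ and $T(\rho+\overline\rho/d)\ge(d+1)n-o(n)$. Together these give $T\ge(1-o(1))T_d(\overline\rho)$, a contradiction. This completes the proof of Theorem \ref{thm:crit}.

\subsection{Large Tests (Theorem \ref{thm:large})}

Let $T\le(1-\epsilon)T^*=O(k\log n/\nu)$, and note that $T=o(n)$. Tests with more than $p^{-1}\log^2n$ items are all positive w.h.p., so deleting them changes $P_e$ by $o(1)$. We may therefore assume that $\rho\le p^{-1}\log^2n$, which does not affect $\nu$. Then $T\rho=O(n\log^3n)$, so the set $S$ of items of degree at most $D=\log^4n$ has size $(1-o(1))n$. We treat the two terms of \eqref{eq:Tlarge} in turn, again writing $L=\log(n/k)$.

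\textbf{The first term.} Suppose that $T=\lfloor(1-\epsilon)kL/H(q)\rfloor$. If $\nu=\log2$, then there are only $2^T\le\binom nk^{1-\epsilon}$ outcomes, so $P_e\to1$.

Otherwise $\nu=\lambda$. Let $\K_1$ contain each item independently with probability $(1+\epsilon/4)p$, coupled with $\K$ so that $\K\subseteq\K_1$ w.h.p. The quantity $Y=|\partial(\K_1\cap S)|$ has $\E Y\le(1+\epsilon/4+o(1))qT$, and Lemma \ref{lem:var} gives $\Var Y\le D\,\E Y$. Since $qT=\Omega(k)$, w.h.p.\ $|\partial(\K\cap S)|\le q'T$, where $q'=(1+\epsilon/2)q$.

By the concavity of $H$, the number of sets of at most $q'T$ tests is at most
\[
e^{TH(\min\{q',1/2\})}\le e^{(1+\epsilon/2)TH(q)}\le e^{(1-\epsilon/2)kL}.
\]
Now reveal $\K\setminus S$. W.h.p., $\K\cap S$ is then uniform over $e^{(1-o(1))kL}$ possibilities, so $P_e\to1$.

\textbf{The second term.} Define $\psi(y)=-y\log(1-e^{-y})$, and suppose that $T\psi(\nu)\le(1-\epsilon)k\log k$. The function $\psi$ increases on $(0,\log2]$ and decreases thereafter. To see this, write it as $\log u\log(1-u)$ with $u=e^{-y}$. This expression is symmetric about $u=\frac12$. Its derivative in $u$ has the sign of $(1-u)\log(1-u)-u\log u$, which is strictly concave on $[0,\frac12]$ and zero at both endpoints. In particular, $\psi(y)\le\psi(\nu)$ for all $y\le\lambda$.

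Take $\eta=\epsilon/2$, and let $s_t$ be the number of items of $S$ in test $t$. Let $S'$ consist of the items of $S$ that lie in no test with $s_t=1$, so that $|S'|\ge|S|-T=(1-o(1))n$. Let $W$ count the items $i\in S'$ all of whose tests meet $(\K_0\cap S)\setminus\{i\}$. With $\phi(s)=-\log(1-(1-p_0)^{s-1})$, the inequalities of Harris and Jensen give
\begin{equation}\label{eq:jensen}
\E W\ge\sum_{i\in S'}\exp\Big(-\sum_{t\in\partial i}\phi(s_t)\Big)\ge|S'|\exp\Big(-\frac1{|S'|}\sum_{t:\,s_t\ge2}s_t\phi(s_t)\Big).
\end{equation}
For $p^{-1/2}\le s\le\rho$, we have
\[
s\phi(s)\le\frac s{s-1}\cdot\frac{\psi(p_0(s-1))}{p_0}\le(1+o(1))\frac{\psi(\nu)}{p_0}.
\]
For $2\le s<p^{-1/2}$, we have $s\phi(s)\le p^{-1/2}\log(1/p_0)=o(\psi(\nu)/p_0)$, because $\psi(\nu)\ge n^{-o(1)}$. Substituting into \eqref{eq:jensen} gives, for large $n$,
\[
\E W\ge(1-o(1))\,n\,k^{-(1+o(1))(1-\epsilon)/(1-\eta)}\ge k^{\epsilon/3}/p .
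\]

Deleting one element of $\K_0\cap S$ decreases $W$ by at most $D\rho$, and each counted item is lost under at most $D$ of the possible deletions. Lemma \ref{lem:var} gives $\Var W\le D^2\rho\,\E W=o((\E W)^2)$.

Whether $i$ is counted is independent of whether $i\in\K_0$, so on average only $p_0\,\E W$ counted items lie in $\K_0$. Hence, w.h.p., at least $\E W/2$ items outside $\K_0$ satisfy $\partial i\subseteq\partial\K_0$. Any two of them are twins, and Lemma \ref{lem:twins} gives $P_e\to1$. This completes the proof of Theorem \ref{thm:large}.

\section{Conclusion}

We have determined the optimal number of non-adaptive tests of size at most $\rho$, for $\rho\to\infty$ and every $\theta\in(0,1)$, with one exception. At the critical scalings with $\rho>\underline\rho$, our bounds differ by less than $1.5\%$ but do not match. Closing this gap appears to require the recovery threshold for planted matchings in $d$-uniform hypergraphs, optimized over the hypergraph. Even for random hypergraphs, the bounds in \cite{VY} leave a gap at fixed $d$.

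A second question is computational. We have not given efficient decoders for the critical scalings, or for the block design when $\rho=\Omega(n/k)$. Spatial coupling \cite{Coj20} is a natural approach in both cases.

\appendices
\section{Efficient Decoding in Proposition \ref{prop:ach}(a)}\label{app:dec}

Form the bipartite graph of PD items and positive tests, and call $\partial i$ the \emph{signature} of item $i$. A smallest satisfying set can be found separately in each connected component, by exhaustive search over sets of distinct signatures. It suffices to show that w.h.p.\ every component has $o(\log n)$ distinct signatures. The total running time is then $n^{1+o(1)}$, and the decoder aborts if this size bound fails.

Join two defectives if they share a test, and call the resulting components \emph{clusters}. By \eqref{eq:place}, the expected number of trees on $d+1$ defectives in this graph is $O(k^{d+1}(\lambda/k)^d)=O(k\lambda^d)\to0$. We condition on placements of $\K$ for which every cluster has at most $d$ items.

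Let $\Gamma$ be the graph whose vertices are the $d$-tuples of positive tests, one from each round. Two tuples are adjacent if both contain a test meeting the same cluster. Each positive test meets exactly one cluster, so $\Gamma$ has at most $k^d$ vertices and maximum degree at most $d^3k^{d-1}$. A graph with $v$ vertices and maximum degree at most $\Delta$ has at most $v(e\Delta)^g$ connected sets of size $g$.

With $m=n/\rho$, any $g\le k$ given tuples are all signatures of non-defective items with probability at most $n^g(\kappa/m)^{dg}$. Since $k^{d-1}n/m^d=\mu$, the expected number of connected $g$-sets consisting of such signatures is at most $k^d(C\mu)^g$. As $\mu\to0$, this is $o(1)$ for some $g=o(\log n)$.

The non-defective signatures in one component of the bipartite graph form a connected set in $\Gamma$, so w.h.p.\ there are fewer than $g$ of them. The component then contains at most $dg$ clusters, and hence at most $d^2g$ defectives. It therefore has $o(\log n)$ distinct signatures, as required.

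\end{document}
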